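\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cA{{\cal A}} \def\cB{{\cal B}} \def\cC{{\cal C}} \def\cE{{\cal E}}
\def\cF{{\cal F}} \def\cK{{\cal K}} \def\cP{{\cal P}} \def\cQ{{\cal Q}}
\def\cS{{\cal S}} \def\cT{{\cal T}} \def\cV{{\cal V}} \def\cY{{\cal Y}}
\def\fS{{\mathfrak S}} \def\fL{{\mathfrak L}} \def\fa{{\mathfrak a}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\proof}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}}\medskip}

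\begin{document}
\begin{center}
{\Large \textsf{The Full Symmetry Algebra of the\\[1mm] Sutherland Models with Spin}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We determine when the reflection algebra is the whole symmetry algebra of the
$B_N$-type Sutherland model with spin. Its realization contains every
differential operator commuting with the Hamiltonian if and only if the two-body
coupling is not an integer and the two boundary couplings are not both integers.
For all other couplings, we find the symbols of the symmetries up to a fixed
polynomial factor. We also decompose the space of states of the trigonometric
model into inequivalent irreducible representations of the reflection algebra.
For the $A_N$-type model, the Yangian is the whole symmetry algebra exactly when
the coupling is not an integer.
\end{abstract}

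\noindent MSC number: 81R12, 81R50, 20C08

\section*{Introduction}

One dimensional models of particles with internal degrees of freedom often have
much larger symmetry algebras than their scalar versions. The $A_N$ Sutherland
model with spin commutes with a realization of the Yangian $Y(n)$ \cite{BGHP}.
Its $B_N$ counterpart has a two-body coupling $g$ and two boundary couplings
$b_1,b_2$. Caudrelier and Cramp\'e \cite{CC} proved that it commutes with a
realization of Sklyanin's reflection algebra $\cB(n)$ \cite{Skl}. These theorems
produce symmetries, but do not say whether there are others.

The purpose of this article is to settle that question for all complex values of
the couplings. By a symmetry we mean any matrix differential operator, with
smooth coefficients on some connected open set, which commutes with the
Hamiltonian. It is not required to be periodic, to respect the statistics of the
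particles, or to commute with the higher Hamiltonians. Our main result (theorem
\ref{main}) is that \emph{every symmetry comes from $\cB(n)$ if and only if
$g\notin\ZZ$ and $(b_1,b_2)\notin\ZZ^2$}. In the remaining cases, the same
theorem gives the symbols of all symmetries up to one polynomial factor. The idea
is to continue the symmetries to complex positions, and to let half of a loop
around a singular hyperplane act on those of bounded order.

Since \cite{CC}, the algebraic side of the construction has been developed by
Chen, Guay and Ma \cite{CGM} into a functor which sends simple modules of the
Hecke algebra to simple $\cB(n)$-modules or to zero (see also \cite{Lu}). In type
$A$, the image of the Yangian is known to be a degenerate affine Schur algebra
\cite{BI}, and our preparatory theorem \ref{onto} is the analogue of this fact.
On the analytic side, the closest result is due to Taniguchi \cite{Tan}. He
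showed that a \emph{scalar} symmetry with \emph{constant} principal symbol has a
reflection invariant symbol when the coupling is not an integer. Constancy of the
symbol is known when the coefficients are assumed to be periodic \cite{Osh}.
Theorem \ref{invariance} removes both of Taniguchi's restrictions; we borrow from
him the reduction to the most singular term. The existence of additional
integrals at integer couplings goes back to Chalykh and Veselov \cite{CV}; see
\cite{CGV} for matrix potentials and \cite{BC} for rational models with partly
integer couplings. To produce them we use Opdam's shift operators \cite{Op88},
obtained from Dunkl operators as Heckman did \cite{He}. To our knowledge, the
full symmetry algebra of the spin models had not been determined before.

In section \ref{real}, we recall the realization of $\cB(n)$ and compute its
symbols. Section \ref{local} constrains the symbol of an arbitrary symmetry, and
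section \ref{full} contains the main theorem. In section \ref{spectrum}, we take
up the diagonalization problem raised at the end of \cite{CC} and show that
$\cB(n)$ acts irreducibly on each joint eigenspace of the commuting Hamiltonians.
Section \ref{yangian} treats the Yangian case.

\section{Realization of $\cB(n)$ and its symbols}\label{real}

The principal symbol of a differential operator in $x=(x_1,\dots,x_N)$ is
obtained by replacing $\partial_j$ with $p_j$ in its terms of highest order. For
a vector space ${\cal X}$ of differential operators, $\gr{\cal X}$ denotes the
span of their principal symbols. By induction on the order, an inclusion
${\cal X}\subset{\cal X}'$ is an equality as soon as $\gr{\cal X}=\gr{\cal X}'$.

\subsection{Hamiltonian and Dunkl operators}

Let $N\ge2$ and let $W$ be the group of signed permutations of $x_1,\dots,x_N$.
Transpositions and sign changes act on functions as $\cP_{ij}$ and $\cQ_i$, and
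$\overline\cP_{ij}=\cQ_i\cQ_j\cP_{ij}$. Let $E\ne0$ be a finite dimensional
$W$-module. We write $w_E$ for the action of $w\in W$ on $E$, and
$P_{ij},Q_i,\overline P_{ij}$ for that of the above reflections. The \emph{spin
model} is the case $E=(\CC^n)^{\otimes N}$, $n\ge2$, where $P_{ij}$ exchanges two
factors and $Q_i$ is a fixed involution $Q\in\End(\CC^n)$ acting on the $i^{th}$
factor. The eigenspaces of $Q$ are denoted $V_\pm$, with dimensions $n_\pm$.

For $g,b_1,b_2\in\CC$, the Hamiltonian is $H=H_E=\Delta-\cV$, where
$\Delta=\sum_j\partial_j^2$ and
\begin{align}
\cV={}&\sum_{i<j}\left(\frac{2g(g-P_{ij})}{\sinh^2(x_i-x_j)}
+\frac{2g(g-\overline P_{ij})}{\sinh^2(x_i+x_j)}\right)\nonumber\\
&+\sum_i\left(\frac{b_1(b_1-Q_i)}{\sinh^2x_i}
-\frac{b_2(b_2-Q_i)}{\cosh^2x_i}\right).\label{pot}
\end{align}
For imaginary $x$ this is the trigonometric model, and for real $x$ it is the
hyperbolic one up to a sign. The general Hamiltonian of \cite[theorem 3.2]{CC}
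equals $\gamma^2H$ in the variables $x_j=\gamma A(q_j)$, its parameters being
$\lambda=2\gamma g$, $b'+c'=-2\gamma b_1$ and $b'-c'=-2\gamma b_2$.

The Dunkl operators are
\begin{align}
d_l=\partial_l&-g\sum_{j\ne l}\Big[\big(\coth(x_l-x_j)+\sgn(l-j)\big)\cP_{jl}
+\big(\coth(x_l+x_j)-1\big)\overline\cP_{jl}\Big]\nonumber\\
&-\big[b_1(\coth x_l-1)+b_2(\tanh x_l-1)\big]\cQ_l\,.\label{dunkl}
\end{align}
We use the following known facts \cite{Ch,CC,EFGR}. The $d_l$ commute with one
another and satisfy
\[
\cP_{i,i+1}d_i=d_{i+1}\cP_{i,i+1}+2g\,,\qquad \cQ_Nd_N=-d_N\cQ_N+2(b_1+b_2)\,.
\]
Moreover $\cP_{i,i+1}$ commutes with $d_l$ for $l\ne i,i+1$, and $\cQ_N$ commutes
with $d_l$ for $l<N$. The Hecke algebra $\cA(N)$ generated by $W$ and the $d_l$
is therefore spanned by the products $f(d)w$, $f\in\CC[p]$, and $f(d)$ is central
in it for $f\in\CC[p]^W$. Finally, $\sum_l d_l^2$ is $H$ with
$P,\overline P,Q$ replaced by $\cP,\overline\cP,\cQ$.

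\subsection{Projector}

Let $\Lambda=|W|^{-1}\sum_w w\,w_E$ be the projector on equivariant functions.
For an operator $X=\sum_wD_w\,w$, where the $D_w$ are differential operators with
values in $\End E$, we set $\Res X=\sum_wD_w\,w_E^{-1}$. This is the unique
differential operator such that $X\Lambda=(\Res X)\Lambda$. (The other choices of
statistics in \cite{CC} change signs in (\ref{dunkl}) and in $\Res$
simultaneously, and lead to the same differential operators.) Define
\[
\cE=\{\Res X\;|\;X\in\cA(N)\otimes\End E,\ X\Lambda=\Lambda X\Lambda\}\,.
\]
For two such operators one has $\Res(XY)=\Res X\Res Y$, so $\cE$ is an algebra.
The \emph{commuting Hamiltonians} $I_f=\Res f(d)$, $f\in\CC[p]^W$, are central in
$\cE$, and $H$ is one of them.

\begin{lemma}\label{symbols}
(i) One has $\gr\cE=(\CC[p]\otimes\End E)^W$.\\
(ii) Let $E'$ be another $W$-module. Every nonzero homogeneous element of
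$(\CC[p]\otimes\Hom(E',E))^W$ is the principal symbol of a differential operator
$D$ such that $H_ED=DH_{E'}$.
\end{lemma}
\proof For $X\in\cA(N)\otimes\End E$, we can write $X\Lambda=F(d)\Lambda$ with
$F\in\CC[p]\otimes\End E$. The principal symbol of $\Res X$ is then the top degree
part of $F$. If $X\Lambda=\Lambda X\Lambda$, the uniqueness of $\Res X$ shows that
it commutes with every $w\,w_E$, so its symbol is invariant. Conversely, let
$\sigma$ be homogeneous and invariant. The part of highest order of
$X=\Lambda\sigma(d)$ is $\sigma(\partial)\Lambda$, so $\Res X\in\cE$ has symbol
$\sigma$. This proves (i). For (ii), apply (i) to $E\oplus E'$ and take an
off-diagonal block. \finproof

\subsection{Transfer matrix}

We now consider the spin model, with an auxiliary copy of $\CC^n$ labelled $0$.
Put $\lambda=2g$, $B(u)=1-(b_1+b_2)Q/u$ and
\begin{align}
\cT_0(u)&=\left(1+\lambda\frac{1-P_{01}}{u+d_1-\lambda}\right)\cdots
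\left(1+\lambda\frac{1-P_{0N}}{u+d_N-\lambda}\right),\label{transfer}\\
\cS_0(u)&=\cT_0(u)B_0(u)Q_0\cT_0(-u)^{-1}Q_0\,.\nonumber
\end{align}
Here $\cT_0(-u)^{-1}$ is the product, in the reverse order, of the factors of
(\ref{transfer}) with $d_j$ replaced by $-d_j$. Theorem 2.2 of \cite{CC} and its
proof state that $\cS_0(u)\Lambda=\Lambda\cS_0(u)\Lambda$ and that this series
realizes $\cB(n)$. Write
\[
\big(\cS_0(u)-B_0(u)\big)Q_0=\lambda\sum_{r\ge0}s_0^{(r)}u^{-r-1}.
\]
The $s_0^{(r)}$ are polynomial in $g$, so they are also defined at $g=0$. We
denote by $\cB\subset\cE$ the unital algebra generated by the images under $\Res$
of their matrix entries in the auxiliary space. It is the image of $\cB(n)$ in
this realization.

\begin{theorem}\label{onto}
For all $g,b_1,b_2\in\CC$, one has $\cB=\cE$.
\end{theorem}
\proof Up to terms of degree less than $r$ in the $d_j$,
\[
s_0^{(r)}=\sum_j d_j^{\,r}\big[(-1)^r(1-P_{0j})Q_0+Q_0(1-P_{0j})\big].
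\]
Let $M_r=\{X\in\End(\CC^n)\,|\,QXQ=(-1)^rX\}$. For $X\in M_r$, the symbol of order
$r$ of $\Res\tr_0(Q_0X_0s_0^{(r)})$ is thus
\[
2(-1)^r\sum_jp_j^r\,(\tr X-X_j)\,.
\]
The map $X\mapsto(\tr X)1-X$ preserves $M_r$ and has its eigenvalues in
$\{-1,n-1\}$, so it is bijective. Hence the algebra $\gr\cB$ contains
$\sum_ja_j$ for each element $a$ of the algebra $\fa=\bigoplus_r p^rM_r$, where
$a_j$ is the copy of $a$ in the $j^{th}$ factor of $\fa^{\otimes N}$.

Now $(\CC[p]\otimes\End E)^W=(\fa^{\otimes N})^{\fS_N}$, and this space is spanned
by the tensors $a^{\otimes N}=a_1\cdots a_N$. Since the $a_j$ commute, Newton's
identities express this product as a polynomial in the sums $\sum_j(a^m)_j$.
Therefore $\gr\cB=\gr\cE$ by lemma \ref{symbols}. \finproof

\section{Symbols of arbitrary symmetries}\label{local}

In this section, $E$ is any $W$-module. We call \emph{mirrors} the following
hyperplanes of $\CC^N$, and attach to each of them a coupling $k$ and an
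involution $S$ of $E$:
\[
\begin{array}{c|cccc}
 & x_i-x_j\in\ii\pi\ZZ & x_i+x_j\in\ii\pi\ZZ & x_i\in\ii\pi\ZZ
 & x_i\in\ii\pi(\ZZ+\frac12)\\ \hline
k & g & g & b_1 & b_2\\
S & P_{ij} & \overline P_{ij} & Q_i & Q_i
\end{array}
\]
Let $\Omega$ be their complement. The orthogonal reflection $s$ in a mirror
belongs to $\widehat W=W\ltimes\ii\pi\ZZ^N$. This group acts on $E$ through $W$,
and $s_E=S$. Take a point lying on exactly one mirror, and orthonormal
coordinates $(t,y)$ centred at this point in which the mirror is $t=0$. From
(\ref{pot}) we get, near the origin,
\begin{equation}\label{near}
\cV(-t,y)=S\,\cV(t,y)\,S\,,\qquad
\cV(t,y)=\frac{k(k-S)}{t^2}+\mbox{holomorphic}.
\end{equation}

Fix $\gamma\in\CC^\times$ (for instance $1$ or $\ii$) and a nonempty connected
open subset $U$ of $\gamma\RR^N\cap\Omega$. The \emph{symmetry algebra} $\cC$
consists of all differential operators of finite order on $U$, with smooth
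$\End E$-valued coefficients, which commute with $H$. It contains $\cE$. We also
need the algebra of Killing tensors
\[
\cK=\{\sigma\in\CC[x,p]\otimes\End E\;|\;p\cdot\partial_x\,\sigma=0\}\,,
\]
graded by the degree in $p$. The group $\widehat W$ acts on $\cK$: affinely on
$x$, through its linear part on $p$, and by conjugation on $\End E$.

\subsection{Analytic continuation}

\begin{lemma}\label{continuation}
Let $L$ be an element of $\cC$, or a holomorphic germ of differential operator
commuting with $H$ at a point of $\Omega$. Let $m$ be its order.\\
(i) The principal symbol of $L$ lies in $\cK$ and has degree at most $m$ in $x$.\\
(ii) The coefficients of $L$ are analytic and can be continued along every path
in $\Omega$.\\
(iii) If a continuation of $L$ is single valued on a small punctured polydisc
around $t=0$, then its coefficients have poles of finite order at $t=0$.
\end{lemma}
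\proof The operators $p\cdot\partial_x$ and $x\cdot\partial_p$ generate an action
of $sl(2)$ on $\CC[x,p]$, the weight being the degree in $p$ minus the degree in
$x$. Hence $p\cdot\partial_x$ maps the polynomials of bidegree $(j+1,j)$ in
$(x,p)$ bijectively onto those of bidegree $(j,j+1)$. We apply the inverse map to
Taylor expansions. This shows that, if $a(x,p)$ is smooth in $x$ and is a
homogeneous polynomial of degree $j$ in $p$, then
\begin{quote}
$(*)$ the $x$-derivatives of order $j+1$ of the coefficients of $a$ are constant
linear combinations of the $x$-derivatives of order $j$ of the coefficients of
$p\cdot\partial_xa$.
\end{quote}
Let $a_m+\dots+a_0$ be the total symbol of $L$, with $a_j$ of degree $j$ in $p$
and $a_j=0$ for $j>m$. The terms of order $j+1$ in $[H,L]=0$ read
\begin{equation}\label{rec}
2\,p\cdot\partial_xa_j=-\Delta a_{j+1}+\cV a_{j+1}
-\sum_{\nu\in\ZZ_{\ge0}^N}\frac1{\nu!}
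\big(\partial_p^\nu a_{j+1+|\nu|}\big)\,\partial_x^\nu\cV\,.
\end{equation}
For $j=m$ the right hand side vanishes, and $(*)$ gives (i).

We prove (ii) by descending induction on $j$, starting from a small ball. By
(\ref{rec}) and $(*)$, all derivatives of order $j+1$ of $a_j$ extend
holomorphically to the universal cover of $\Omega$. If the first derivatives of a
function extend to this cover, they define a closed holomorphic one-form there,
and a primitive of this form extends the function. Using this $j+1$ times, we see
that $a_j$ extends.

The same induction gives (iii). Indeed, it shows that $\partial_t^{j+1}a_j$ has a
pole of finite order, so that the Laurent series of $a_j$ in $t$ has finitely many
negative terms. \finproof

By (i), the symmetries of order at most $m$ form a finite dimensional space, and
analytic continuation does not change their principal symbols.

\subsection{Reflection invariance}

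\begin{theorem}\label{invariance}
If the coupling of a mirror is not an integer, then the principal symbol of every
element of $\cC$ is invariant under the reflection $s$ in this mirror.
\end{theorem}
\proof Take a small polydisc on which (\ref{near}) holds, and a point $(t_0,0)$ in
it with $t_0\ne0$. Let $\cC_m$ be the space of holomorphic germs at this point of
operators of order at most $m$ commuting with $H$. By lemma \ref{continuation}, it
is enough to consider such germs. For $L\in\cC_m$, define $TL$ as follows:
continue $L$ along the half circle $t=t_0e^{\ii\varphi}$, $0\le\varphi\le\pi$,
carry the result back by $s$, and conjugate it by $S$. By (\ref{near}), $T$ is a
linear automorphism of $\cC_m$ preserving $\cC_{m-1}$, and $T^2$ is the monodromy
around $t=0$. On $\cC_m/\cC_{m-1}\subset\cK$, it acts as the involution $s$.

Suppose that some symbol of order $m$ is not invariant. Then $-1$ is an eigenvalue
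of $T$ on $\cC_m/\cC_{m-1}$, hence on the finite dimensional space $\cC_m$. Choose
$L\ne0$ with $TL=-L$. Since $T^2L=L$, this operator is single valued, so it is
meromorphic at $t=0$. With $\theta=t\partial_t$, we can write
\[
L=t^rF(\theta,y,\partial_y)+\sum_{l>r}t^lF_l(\theta,y,\partial_y)\,,
\qquad r\in\ZZ\,,\quad F\ne0\,,
\]
where $F$ and the $F_l$ are polynomial in $\theta$ and $\partial_y$. In the same
expansion, the first term of $H$ is $t^{-2}\chi_S(\theta)$, where
$\chi_S(\theta)=\theta(\theta-1)-k(k-S)$. The first terms of $HL=LH$ and of
$TL=-L$ give
\[
\chi_S(\theta+r)F(\theta)=F(\theta-2)\chi_S(\theta)\,,\qquad(-1)^rSFS=-F\,.
\]
Diagonalize $S$. By selecting a matrix entry of $F$, a monomial in $\partial_y$
and a value of $y$, we obtain a nonzero polynomial $f(\theta)$ and two signs
$\epsilon,\epsilon'$ such that
\begin{equation}\label{indicial}
\chi_\epsilon(\theta+r)f(\theta)=f(\theta-2)\chi_{\epsilon'}(\theta)\,,
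\qquad(-1)^r\epsilon\epsilon'=-1\,.
\end{equation}
We compare the roots of the two sides modulo $2\ZZ$, with multiplicities. Those of
$f(\theta)$ and $f(\theta-2)$ cancel. The roots of $\chi_\epsilon$ are $\epsilon k$
and $1-\epsilon k$, and modulo $2\ZZ$ they form the pair $\{k,1-k\}$ translated by
$(1-\epsilon)/2$. By the sign condition in (\ref{indicial}), the pair $\{k,1-k\}$
is therefore invariant, modulo $2\ZZ$, under an odd translation. Since
$k+1\not\equiv k$, we must have $k+1\equiv1-k$, that is $k\in\ZZ$. \finproof

\section{Hamiltonians with $\cB(n)$ as full symmetry}\label{full}

Let $\Gamma\subset\widehat W$ be generated by the reflections in the mirrors whose
coupling is not an integer. Theorem \ref{invariance} says that
$\gr\cC\subset\cK^\Gamma$. Writing $b=(b_1,b_2)$, and $W_D$ for the subgroup of
$W$ with an even number of sign changes, one has
\begin{equation}\label{cases}
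\cK^\Gamma=
\begin{cases}
(\CC[p]\otimes\End E)^{W} & \mbox{if } g\notin\ZZ,\ b\notin\ZZ^2,\\
(\CC[p]\otimes\End E)^{W_D} & \mbox{if } g\notin\ZZ,\ b\in\ZZ^2,\\
(\CC[p]\otimes\End E)^{\ZZ_2^N} & \mbox{if } g\in\ZZ,\ b\notin\ZZ^2,\\
\cK & \mbox{if } g\in\ZZ,\ b\in\ZZ^2.
\end{cases}
\end{equation}
Indeed, the product of the reflections in two parallel mirrors is a translation
normal to them. In the first three cases, the translations in $\Gamma$ so obtained
span $\CC^N$, because $N\ge2$. An invariant polynomial is then independent of $x$,
and the linear parts of $\Gamma$ form the group displayed. In the last case
$\Gamma$ is trivial.

\subsection{Shift operators}

To show that this upper bound is essentially attained, we begin with the trivial
one dimensional module. We denote its Hamiltonian by $h=h(g,b_1,b_2)$ and its
algebra of Killing tensors by $\cK_0$. All operators constructed below have
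coefficients holomorphic on $\Omega$.

\begin{lemma}\label{scalar}
There is a nonzero homogeneous $f_1\in\CC[p]^W$ such that, for every nonzero
homogeneous $\sigma\in\cK_0^\Gamma$, the product $f_1\sigma$ is the principal
symbol of an operator commuting with $h$.
\end{lemma}
\proof The polynomials $\delta_1=\prod_{i<j}(p_i^2-p_j^2)$ and
$\delta_2=p_1\cdots p_N$ transform under two characters of $W$, given respectively
by $(P_{ij},Q_i)=(-1,1)$ and $(P_{ij},Q_i)=(1,-1)$. By (\ref{pot}), the
Hamiltonians of these characters are $h(g+1,b_1,b_2)$ and $h(g,b_1+1,b_2+1)$.
Lemma \ref{symbols}(ii) intertwines each of them with $h$ in both directions, by
operators with symbols $\delta_1$ and $\delta_2$ respectively. In addition, $h$ is
unchanged when any one coupling $k$ is replaced by $1-k$.

If $g\in\ZZ$, these moves bring $g$ to $0$. If $b\in\ZZ^2$, they bring $b$ to
$(0,0)$. To see this, assume $b_1,b_2\ge1$. As long as one of them exceeds $1$,
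lower both by one and replace a resulting $0$ by $1$. The process ends at $(1,1)$,
which is equivalent to $(0,0)$. Let $h^\circ$ be the Hamiltonian obtained after
making whichever of these two reductions apply. We have operators $D,D'$ with
\[
hD=Dh^\circ\,,\qquad h^\circ D'=D'h\,,
\]
whose common symbol $\delta$ is a monomial in $\delta_1,\delta_2$.

We claim that $\sigma$ is the symbol of an operator $M$ commuting with $h^\circ$.
In the first case of (\ref{cases}), take $M=I_\sigma$. In the second case,
$\cK_0^\Gamma$ is generated by $\CC[p]^W$ and $\delta_2$. Here
$h^\circ=h(g,0,0)=h(g,1,1)$, so the intertwiner with symbol $\delta_2$ commutes
with $h^\circ$. In the third case, $\cK_0^\Gamma=\CC[p_1^2,\dots,p_N^2]$, and
$h^\circ$ is a sum of commuting one-body operators with symbols $p_j^2$. In the
last case $h^\circ=\Delta$, and we take for $M$ the Weyl ordered operator attached
to $\sigma$. Its commutator with $\Delta$ is the Weyl ordered operator attached to
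$2\,p\cdot\partial_x\sigma=0$. This proves the claim.

Now $DMD'$ commutes with $h$ and has symbol $\delta^2\sigma$. We take
$f_1=\delta^2$. \finproof

\subsection{Main theorem}

\begin{theorem}\label{main}
Consider the spin model, with $N,n\ge2$, any involution $Q$, and any
$g,b_1,b_2\in\CC$.\\
(i) The reflection algebra gives all the symmetries, $\cC=\cB$, if and only if
\[
g\notin\ZZ\qquad\mbox{and}\qquad(b_1,b_2)\notin\ZZ^2\,.
\]
(ii) In all cases, there is a nonzero homogeneous $f\in\CC[p]^W$ such that
\[
f\,\cK^\Gamma\subset\gr\cC\subset\cK^\Gamma\,,
\]
where $\cK^\Gamma$ is given by (\ref{cases}).\\
Both statements hold for an arbitrary $W$-module $E$, with $\cE$ in place of $\cB$.
\end{theorem}
\proof By theorem \ref{onto}, it suffices to treat an arbitrary $E$. We start with
(ii), where only the first inclusion remains to be proved.

Since $W$ acts faithfully on the field $\CC(p)$, Galois descent shows that the
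invariants span the $\CC(p)$-vector space $\CC(p)\otimes E$. Clearing denominators
with invariant polynomials and taking homogeneous components, we find a basis
$(u_a)$ of this space made of homogeneous elements of $(\CC[p]\otimes E)^W$. The
dual basis is invariant and homogeneous too. Let $f_0\in\CC[p]^W$ be the square of
the determinant of the $u_a$. Multiplying the dual basis by $f_0$, we obtain
homogeneous elements $v_a\in(\CC[p]\otimes E^*)^W$ such that
\[
\sum_au_av_a=f_0\,1_E\,.
\]
Lemma \ref{symbols}(ii) provides operators $D_a$ and $D'_a$, with symbols $u_a$ and
$v_a$, such that $HD_a=D_ah$ and $hD'_a=D'_aH$.

Let $\sigma\in\cK^\Gamma$ be nonzero and homogeneous. Each $v_a\sigma u_c$ is a
homogeneous element of $\cK_0^\Gamma$. By lemma \ref{scalar}, there is an operator
$M_{ac}$ commuting with $h$ whose symbol is $f_1v_a\sigma u_c$ (we take $M_{ac}=0$
if this symbol vanishes). Then $\sum_{a,c}D_aM_{ac}D'_c$ commutes with $H$. Its
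nonzero summands all have the same order, and its symbol is
\[
f_1\sum_{a,c}u_av_a\,\sigma\,u_cv_c=f_1f_0^2\,\sigma\,.
\]
This proves (ii) with $f=f_1f_0^2$.

If $g\notin\ZZ$ and $b\notin\ZZ^2$, then (\ref{cases}) and lemma \ref{symbols}(i)
give $\gr\cC\subset\cK^\Gamma=\gr\cE$. Since $\cE\subset\cC$, the two algebras are
equal. Otherwise, (ii) shows that $\gr\cC$ contains $fp_1^2$ (if $g\in\ZZ$) or
$fp_1\cdots p_N$ (if $b\in\ZZ^2$). These symbols are not $W$-invariant, so
$\cC\ne\cE$. \finproof

\noindent\textit{Remark:} Under the condition in (i), every local symmetry is thus
automatically periodic and equivariant, and commutes with all the $I_f$. When $E$
is trivial, the theorem says that this same condition is necessary and sufficient
for the $I_f$ to be the only operators commuting with the scalar Hamiltonian.

\subsection{Examples}

\subsubsection{Number of symmetries}

Under the condition in (i), $\gr\cC$ is the $N^{th}$ symmetric power of the graded
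space $\fa$. The number of independent symmetries of order $m$, modulo those of
lower order, is therefore the coefficient of $\xi^Nt^m$ in
\[
\prod_{r\ge0}\big(1-\xi t^{2r}\big)^{-n_+^2-n_-^2}
\big(1-\xi t^{2r+1}\big)^{-2n_+n_-}.
\]
In the four cases of (\ref{cases}), part (ii) and Galois descent show that the rank
of $\gr\cC$ over $\CC[p]^W$ is respectively
\[
n^{2N},\qquad2\,n^{2N},\qquad N!\;n^{2N},\qquad\infty\,.
\]
In the last case, there are symmetries with the $2N-1$ functionally independent
scalar symbols $fp_j$ ($1\le j\le N$) and $f\cdot(x_1p_j-x_jp_1)$ ($2\le j\le N$).

\subsubsection{Vanishing boundary couplings}

For $b_2=0$, the reflection algebra is the full symmetry algebra exactly when
neither $g$ nor $b_1$ is an integer. For $b_1=b_2=0$, which is the $D_N$ model, it
never is. In that case $H$ does not change when $E$ is twisted by the character
$(P_{ij},Q_i)=(1,-1)$. Lemma \ref{symbols}(ii) then provides all the
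$W_D$-invariant symbols. Hence for $g\notin\ZZ$ one has exactly
$\gr\cC=(\CC[p]\otimes\End E)^{W_D}$.

\section{Spectrum and degeneracies}\label{spectrum}

We turn to the trigonometric spin model, $x=\ii z$ with $z$ real. We assume that
$g,b_1,b_2$ are real and nonzero, with signs $\epsilon,\epsilon_1,\epsilon_2$, and
that $Q$ is hermitian. The space of states is
$\fL=\Lambda L^2\big((\RR/\pi\ZZ)^N;E\big)$.

For real $t$, put $[t]^k=|t|^{k}$ if $k>0$ and $[t]^k=\sgn(t)|t|^{-k}$ if $k<0$.
Define $\eta\in\{0,1\}$ by $(-1)^\eta=\epsilon_1\epsilon_2$, and
\[
\Psi=\prod_{i<j}[\sin^2z_i-\sin^2z_j]^g\prod_i[\sin z_i]^{b_1}[\cos z_i]^{b_2},
\qquad e_\nu=\Psi\,e^{\nu\cdot x}\quad\big(\nu\in(2\ZZ+\eta)^N\big).
\]
The $e_\nu$ are $\pi$-periodic in each $z_j$. Their span $\cF$ is dense in $L^2$,
because $\Psi$ is bounded and nonzero almost everywhere. The operators of $\cB$
will act on the domain $\Lambda(\cF\otimes E)$. We set
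\[
\rho_i=2|g|(N-i)+|b_1|+|b_2|\,,
\]
and we write $\Sym^m_+$ and $\Sym^m_-$ for symmetric and exterior powers.

\begin{theorem}\label{decomposition}
The space $\fL$ is the Hilbert direct sum of finite dimensional subspaces
$\fL_\mu\subset\Lambda(\cF\otimes E)$, indexed by the $\mu\in(2\ZZ+\eta)^N$ with
$\mu_1\ge\dots\ge\mu_N\ge0$, with the following properties.\\
(i) $I_f$ acts on $\fL_\mu$ as $f(\mu+\rho)$. In particular, the energy is
$\sum_i(\mu_i+\rho_i)^2$.\\
(ii) If $m_r$ is the number of entries of $\mu$ equal to $r$, then, as vector
spaces,
\[
\fL_\mu\cong\Sym_\epsilon^{m_0}(V_{\epsilon_1})\otimes
\bigotimes_{r>0}\Sym_\epsilon^{m_r}(\CC^n)\,.
\]
(iii) The nonzero $\fL_\mu$ are irreducible and pairwise inequivalent
representations of $\cB(n)$.
\end{theorem}

The energies and multiplicities were obtained in \cite{EFGR} for $b_1b_2>0$ and
couplings of modulus greater than $1/2$. The point here is (iii), whose type $A$
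version is the basis of the work of Takemura and Uglov \cite{TU}. The proof
combines theorem \ref{onto}, which plays the role of the irreducibility theorem of
\cite{CGM}, with Opdam's triangularity argument \cite{Op95}.
\medskip

\proof Let $\alpha$ run over the linear forms $x_i\pm x_j$ ($i<j$) and $x_i$,
identified with vectors, and let $s_\alpha$ be the corresponding reflections. Put
$k_\alpha=|g|$ and $k_\alpha=|b_1|$ respectively. The function $\Psi$ transforms
under the character $\omega$ of $W$ defined by $\omega(\cP_{ij})=\epsilon$ and
$\omega(\cQ_i)=\epsilon_1$. Hence (\ref{dunkl}) gives
\begin{align*}
\Psi^{-1}d_l\Psi=\partial_l&+\sum_\alpha k_\alpha\alpha_l
\left[1+\frac{2}{e^{2\alpha}-1}(1-s_\alpha)\right]\\
&+|b_2|\left[1-\frac{2}{e^{2x_l}+1}\big(1-(-1)^\eta\cQ_l\big)\right].
\end{align*}
On $e^{\nu\cdot x}$, each fraction yields a finite geometric sum of exponentials
whose exponents lie on the segment from $\nu$ to $s_\alpha\nu$ (with $\alpha=x_l$
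for the last one). The sum is zero if $\nu\cdot\alpha=0$. The exponent $\nu$ occurs
only if $\nu\cdot\alpha<0$, and then with coefficient $-2$. The exponent
$s_\alpha\nu$ occurs only if $\nu\cdot\alpha>0$. Thus $\cF$ is an $\cA(N)$-module,
and
\begin{equation}\label{triangular}
d_le_\nu=\tilde\nu_l\,e_\nu+\sum_{\nu'}c_{\nu'}e_{\nu'}\,,
\end{equation}
where either $\|\nu'\|<\|\nu\|$, or $\nu'\in W\nu$ and $\nu'\cdot\rho<\nu\cdot\rho$.
Here
\[
\tilde\nu=\nu+\sum_\alpha\pm\,k'_\alpha\,\alpha\,,
\]
the sign being $+$ exactly when $\nu\cdot\alpha\ge0$, with $k'_\alpha=|g|$ for
$x_i\pm x_j$ and $k'_\alpha=|b_1|+|b_2|$ for $x_i$. Let $w\in W$ map the chamber
$x_1>\dots>x_N>0$ to the chamber containing $\nu+t\rho$ for small $t>0$. Since
$\rho=\sum_\alpha k'_\alpha\alpha$, we have $\nu=w\mu$ and $\tilde\nu=w(\mu+\rho)$,
with $\mu$ as in the statement. As $\mu+\rho$ lies inside the first chamber, the
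vectors $\tilde\nu$ are all distinct.

It follows that $\cF$ has a basis of joint eigenvectors $\phi_\nu=e_\nu+\cdots$ of
the $d_l$, with distinct joint eigenvalues $\tilde\nu$. The span $\cF_\mu$ of the
$\phi_\nu$, $\nu\in W\mu$, is the joint eigenspace on which each central element
$f(d)$ acts as $f(\mu+\rho)$. So it is an $\cA(N)$-module. By (\ref{triangular}),
discarding the $e_{\nu'}$ with $\|\nu'\|<\|\mu\|$ defines an isomorphism of
$W$-modules
\begin{equation}\label{induced}
\cF_\mu\cong{\rm span}\{e_\nu\,|\,\nu\in W\mu\}\cong{\rm Ind}_{W_\mu}^W\,\omega\,,
\end{equation}
where $W_\mu$ is the stabilizer of $\mu$. This isomorphism sends $\phi_{-\mu}$ to
$e_{-\mu}$, because $-\mu$ minimizes $\nu\cdot\rho$ on $W\mu$. Hence $\phi_{-\mu}$
generates $\cF_\mu$.

The reflections and the $d_l$ are symmetric operators on $\cF$. For the $d_l$, this
follows term by term from (\ref{dunkl}): all the integrals converge and there is no
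boundary term, since $\Psi$ vanishes on each mirror as a positive power of the
distance. Therefore the $\cF_\mu$ are mutually orthogonal, and each of them is a
direct sum of simple modules. The vector $\phi_{-\mu}$, whose joint eigenvalue is
simple, lies in one summand. Hence $\cF_\mu$ is simple.

Put $\fL_\mu=\Lambda(\cF_\mu\otimes E)$. The orthogonal decomposition and (i) are now
clear. By (\ref{induced}), $\fL_\mu$ is isomorphic to the subspace of $E$ on which
$W_\mu=(\fS_{m_0}\ltimes\ZZ_2^{m_0})\times\prod_{r>0}\fS_{m_r}$ acts through
$\omega$. This is (ii). By Burnside's theorem, $\cA(N)\otimes\End E$ maps onto
$\End(\cF_\mu\otimes E)$. Multiplying by $\Lambda$ on both sides, we see that $\cE$
maps onto $\End\fL_\mu$. Since $\cE=\cB$, the nonzero $\fL_\mu$ are irreducible.
They are inequivalent because the $I_f\in\cB$ separate them. \finproof

\noindent\textit{Remark:} By the density theorem, any operator preserving the
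$\fL_\mu$, differential or not, coincides with an element of $\cB$ on each finite sum
of them. In this sense, the reflection algebra accounts for all the degeneracies of
the joint spectrum, even at integer couplings.

\section{Hamiltonians with $Y(n)$ as full symmetry}\label{yangian}

We now take $W=\fS_N$, $E=(\CC^n)^{\otimes N}$ and
\[
\widetilde H=\Delta-\sum_{i<j}\frac{2g(g-P_{ij})}{\sinh^2(x_i-x_j)}\,.
\]
We drop from (\ref{dunkl}) the terms containing $\overline\cP_{jl}$ or $\cQ_l$, and
keep only the mirrors $x_i-x_j\in\ii\pi\ZZ$. The facts recalled in section \ref{real}
have their counterparts here: one has $\Res\sum_ld_l^2=\widetilde H$ and
$\cT_0(u)\Lambda=\Lambda\cT_0(u)\Lambda$, and the latter series realizes $Y(n)$
\cite{BGHP,CC}. Let $\cY$ be the unital algebra generated by the images under $\Res$
of the entries of the coefficients of $(\cT_0(u)-1)/\lambda$. Let $\widetilde\cC$ be
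the symmetry algebra of $\widetilde H$.

\begin{theorem}
For $N,n\ge2$, one has $\widetilde\cC=\cY$ if and only if $g\notin\ZZ$. If $g\in\ZZ$,
there is a nonzero symmetric polynomial $f$ such that
$f\cK\subset\gr\widetilde\cC\subset\cK$.
\end{theorem}
\proof Lemmas \ref{symbols} and \ref{continuation} and theorem \ref{invariance} hold
with the same proofs. The generators of $\cY$ give the symbols
$(-1)^r\sum_jp_j^r(\tr X-X_j)$ for all $X\in\End(\CC^n)$. The proof of theorem
\ref{onto}, with $\fa=\End(\CC^n)[p]$, then shows that $\cY=\cE$.

Let $g\notin\ZZ$, and let $\sigma$ be the principal symbol of a symmetry. It is
invariant under $\fS_N$ and under the translations which add $\ii\pi$ to one
coordinate and subtract it from another. Being a polynomial, it depends on $x$ only
through $x_1+\dots+x_N$. The equation $p\cdot\partial_x\sigma=0$ becomes
$(p_1+\dots+p_N)\,\partial_1\sigma=0$, so $\sigma$ does not depend on $x$. Thus
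$\gr\widetilde\cC\subset\gr\cE$, and $\widetilde\cC=\cY$.

Let $g\in\ZZ$. The proof of lemma \ref{scalar}, with $\delta_1=\prod_{i<j}(p_i-p_j)$,
intertwines the scalar Hamiltonian with $\Delta$. The proof of theorem \ref{main}(ii)
then gives $f\cK\subset\gr\widetilde\cC$. Since $fp_1$ is not symmetric,
$\widetilde\cC\ne\cY$. \finproof

\section*{Conclusion and outlooks}

The reflection algebra of \cite{CC} is the entire algebra of differential symmetries
of the $B_N$ Sutherland model with spin, except when $g$ is an integer or both
boundary couplings are (theorem \ref{main}). In each exceptional case further
symmetries exist, and their symbols are governed by the reflection group $\Gamma$.
For all real nonzero couplings, the states of the trigonometric model form a
multiplicity free sum of irreducible representations of $\cB(n)$ (theorem
\ref{decomposition}).

At the exceptional couplings, we have in general determined $\gr\cC$ only up to the
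factor $f$. Its exact description should involve matrix versions of the
quasi-invariants of \cite{CV}, and we leave it open. Our argument uses the inverse
square singularities, so it does not cover the limit with delta interactions. It would
also be interesting to find a commutative subalgebra of $\cB(n)$ with simple spectrum
on each $\fL_\mu$, which would provide a distinguished eigenbasis as in \cite{TU}.

\end{document}
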